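# Spin-glass order in the one-dimensional infinite-component vector spin glass with long-range interactions

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the one-dimensional vector spin glass with infinitely many spin components and Gaussian interactions that decay with a power σ of the distance. Numerical work and scaling arguments have predicted a finite-temperature transition for 1/2 < σ < 3/4. We prove that the transition exists throughout this range. At low temperature T the Edwards-Anderson order parameter is at least 1 − O(T), and the disconnected spin-glass susceptibility diverges as a power of the system size. The order parameter vanishes at high temperature, and it vanishes at every T > 0 when σ ≥ 1. The main step is a bound on the trace of the resolvent of the coupling matrix that holds for all diagonal potentials at once, including potentials chosen after the couplings are known. The interval 3/4 ≤ σ < 1 remains open.

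## I. Introduction

Spin glasses with power-law interactions on a chain [1] interpolate between mean-field and low-dimensional behavior as the decay exponent σ is varied. A second simplification is to let the number m of spin components tend to infinity [2]. The thermal average then reduces to saddle-point equations for one Lagrange multiplier per site [3]. Ordering, if it occurs, is a generalized Bose-Einstein condensation into the lowest modes of a random matrix [3–6].

Whether it occurs outside mean-field theory has been unclear. On hypercubic lattices the upper critical dimension is eight [7], and it has been suggested that the lower critical dimension is eight as well [8,9]. Beyer, Weigel and Moore [10] studied the m = ∞ chain. They fitted its defect-energy exponent to θ = 3/4 − σ and inferred that the transition survives up to σ_u = 3/4, well beyond the mean-field range σ ≤ 5/8. Their evidence was numerical and phenomenological. To our knowledge, order has not been proved in this model for any σ > 1/2.

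For Ising spins, a spin-glass phase was recently established for 1/2 < σ < 1 by Franz [11] and by Okuyama and Ohzeki [12]; see also Ref. [13]. Those results do not cover m = ∞. On the random-matrix side, the closest work is that of von Soosten and Warzel [14]. They followed the resolvent of a hierarchical matrix from scale to scale, in a range equivalent to 1/2 < σ < 3/4. Local laws for power-law matrices are proved in Ref. [15]. In both works the diagonal is independent of the off-diagonal entries. In the spin glass it is a function of all of them, adjusted to hold a growing number of eigenvalues near zero.

We overcome this dependence by bounding the resolvent for every diagonal simultaneously. This proves the existence of the ordered phase in the whole range predicted in Ref. [10].

Section II defines the model and Sec. III states the results. The resolvent bound is proved in Sec. IV. Section V derives the phase diagram, and Sec. VI lists what remains open.

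## II. The model

### A. Choice of couplings

The Hamiltonian is

$$
\mathcal H=-\frac12\sum_{i\ne j}J_{ij}\,\mathbf S_i\cdot\mathbf S_j ,\qquad \mathbf S_i\in\mathbb R^m,\quad |\mathbf S_i|^2=m,
$$

on a ring of N sites. The couplings $J_{ij}=J_{ji}$ are independent centered Gaussians, and $J_{ii}=0$. Their variances $s_{ij}$ depend only on the distance $r_{ij}$ along the ring and satisfy

$$
\sum_j s_{ij}=1,\qquad a_1r_{ij}^{-2\sigma}\le s_{ij}\le a_2r_{ij}^{-2\sigma}. \tag{1}
$$

Here σ > 1/2, and $a_1,a_2>0$ do not depend on N. This covers the ring, line and resummed geometries of the fully connected model in Ref. [10].

We write $\mathbb E$ for the disorder average and $\beta=1/T$. The letter c denotes positive constants, independent of N, that may change from line to line.

### B. Saddle-point equations and order parameter

As in Ref. [10], we take m → ∞ at fixed N. The correlation matrix $C_{ij}=\langle\mathbf S_i\cdot\mathbf S_j\rangle/m$ is then determined by [3]

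$$
C=TA^{-1},\qquad A=H-J>0,\qquad C_{ii}=1, \tag{2}
$$

with H diagonal. The solution is the unique minimizer of the strictly convex function $\operatorname{tr}H-T\ln\det(H-J)$. It depends smoothly on J by the implicit function theorem.

The eigenvalues $\lambda_a$ of A obey the sum rule $(T/N)\sum_a\lambda_a^{-1}=1$. In Ref. [10] the order parameter is the part of this sum carried by the vanishing eigenvalues. We select these by an energy window:

$$
q_N(\eta)=\frac TN\sum_{\lambda_a\le\eta}\frac1{\lambda_a},\qquad
q^-=\lim_{\eta\downarrow0}\liminf_{N\to\infty}\mathbb E q_N(\eta),\qquad
q^+=\lim_{\eta\downarrow0}\limsup_{N\to\infty}\mathbb E q_N(\eta). \tag{3}
$$

Two further observables need no window. The first is the disconnected susceptibility of Ref. [9],

$$
\chi^0_{\rm SG}=N^{-1}\sum_{ij}C_{ij}^2 .
$$

For the second, apply an independent Gaussian field of variance $h^2$ to every spin component. The saddle-point condition becomes $T(A^{-1})_{ii}+h^2(A^{-2})_{ii}=1$, again with $A=H-J>0$. The Edwards-Anderson overlap is

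$$
q_N^h=\lim_{m\to\infty}\frac1{Nm}\sum_i|\langle\mathbf S_i\rangle|^2=\frac{h^2}{N}\operatorname{tr}A^{-2}. \tag{4}
$$

## III. Phase diagram

For 1/2 < σ < 3/4, fix an exponent p and set

$$
2\sigma-1<p<\frac{2\sigma}3,\qquad \eta_N=2N^{-p}. \tag{5}
$$

Such a p exists precisely when σ < 3/4.

**Theorem 1.**

(a) *Let 1/2 < σ < 3/4. There is a constant K with the following property. For all large N, with probability at least $1-e^{-N/2}$, and simultaneously for all T, h > 0,*

$$
q_N(\eta_N)\ge1-2KT,\qquad
q_N^h\ge1-2KT-\frac{T\eta_N}{h^2},\qquad
\chi^0_{\rm SG}\ge\frac{(1-2KT)_+^2}{4K}\,N^{p}. \tag{6}
$$

*In particular $q^-\ge1-2KT$.*

(b) *Let 1/2 < σ < 1. There is a finite $T_1$ such that $q^+=0$ for $T\ge T_1$.*

(c) *Let σ ≥ 1. Then $q^+=0$ for every T > 0.*

Thus $T_{\rm SG}=\sup\{T:q^+>0\}$ is positive and finite for 1/2 < σ < 3/4. The second bound in (6) shows that the overlap stays positive when h → 0 after N → ∞, so the symmetry is broken spontaneously.

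Part (a) follows from a statement about J alone. We identify a vector $z\in\mathbb C^N$ with the corresponding diagonal matrix.

**Theorem 2.** *Let 1/2 < σ < 3/4. There is a constant K such that, for all large N and with probability at least $1-e^{-N/2}$,*

$$
\Big|\frac1N\operatorname{tr}(J-z)^{-1}\Big|\le K
\quad\text{for every } z\in\mathbb C^N \text{ with } \min_i\operatorname{Im}z_i\ge\eta_N. \tag{7}
$$

The two inequalities in (5) have separate origins. Bonds of length about ℓ have variance $b\sim\ell^{-2\sigma}$ each, and together they smooth the spectrum on the scale $b\ell$. At resolution $\eta=\ell^{-p}$ this smoothing is effective if $\eta\ll b\ell$. On the other hand, N freely chosen potentials can exploit the fluctuations of these bonds. We shall show that this effect is negligible if $b\ll\eta^3$.

## IV. Distribution of eigenvalues

### A. Preliminaries

Let $\Omega_\eta=\{z\in\mathbb C^N:\operatorname{Im}z_i\ge\eta\text{ for all }i\}$. For a real symmetric matrix X define

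$$
g(X,z)=\frac1N\operatorname{tr}(X-z)^{-1},\qquad
\Phi_\eta(X)=\sup_{z\in\Omega_\eta}|g(X,z)|^{1/2}.
$$

The function $\Phi_\eta$ is nonincreasing in η and is at most $\eta^{-1/2}$. It is unchanged when a real diagonal matrix is added to X.

For a set U of sites, let $1_U$ be the projector onto U and write $\operatorname{tr}_UG=\sum_{i\in U}G_{ii}$. For $z\in\Omega_\eta$, the resolvent $G=(X-z)^{-1}$ is complex symmetric and satisfies $(G-G^*)/2i=G(\operatorname{Im}z)G^*$. Hence

$$
\|G\|\le\eta^{-1},\qquad
\|G1_U\|_F^2=\|1_UG\|_F^2\le\eta^{-1}\operatorname{Im}\operatorname{tr}_UG, \tag{8}
$$

where $\|\cdot\|_F$ is the Frobenius norm.

We use two standard facts about a function F of independent standard normal variables [16]:

- The Poincaré inequality, $\operatorname{Var}F\le\mathbb E|\nabla F|^2$.
- If F is real and $|\nabla F|\le\Lambda$, then $\mathbb P(F>\mathbb EF+t)\le e^{-t^2/2\Lambda^2}$.

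### B. Adding one scale of interactions

Partition the sites into blocks B with $\ell\le|B|\le2\ell$. Let W be symmetric and block diagonal. Inside the blocks its entries are independent centered Gaussians, of variance b off the diagonal and 2b on it. Put

$$
\kappa=\frac b{\eta^3},\qquad \tau=\frac\eta{b\ell},
$$

and assume $b\ell\le1$, $\eta\le1/2$ and $\kappa\le1/16$. In this subsection and the next, X is fixed and averages are over W.

**Lemma 1.** *For every $z\in\Omega_\eta$,*

$$
\mathbb E|g(X+W,z)|^{1/2}\le(1+9\kappa)\big[\Phi_{2\eta}(X)+\sqrt{2\tau}\,\big]+N^{-1/2}. \tag{9}
$$

*Proof.* Write $G=(X+W-z)^{-1}$, $g=N^{-1}\operatorname{tr}G$ and $y=\mathbb E\operatorname{Im}g$.

We first bound fluctuations. Parametrize W by a standard normal vector ξ, so that $\|W\|_F^2=2b|\xi|^2$. Since $d\operatorname{tr}_UG=-\operatorname{tr}(G1_UG\,dW)$, Eq. (8) gives

$$
|\nabla_\xi\operatorname{tr}_UG|^2\le2b\,\|G1_UG\|_F^2\le2\kappa\operatorname{Im}\operatorname{tr}_UG. \tag{10}
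$$

Next we replace W by a self-energy, as in Pastur's equation [17]. Let D be the diagonal matrix equal to $b\operatorname{tr}_BG$ on each block B, and let $\bar D=\mathbb ED$. Let $\hat G$ be the block-diagonal part of G. Gaussian integration by parts gives

$$
\mathbb E[WG]=-\mathbb E[(D+b\hat G)G].
$$

We insert this into $(X+W-z)G=1$ and set $R=(X-z-\bar D)^{-1}$. Note that $z+\bar D\in\Omega_\eta$. The result is

$$
\mathbb EG-R=R\,\mathbb E\big[(D-\bar D+b\hat G)G\big].
$$

By (8), $\mathbb E\|G\|_F^2\le Ny/\eta$. By (10) and the Poincaré inequality,

$$
\mathbb E\|D-\bar D\|_F^2=b^2\sum_B|B|\operatorname{Var}(\operatorname{tr}_BG)\le4\kappa b^2\ell Ny .
$$

For any deterministic set U, the Cauchy-Schwarz inequality therefore yields

$$
\begin{aligned}
|\operatorname{tr}_U(\mathbb EG-R)|
&\le\eta^{-1}(4\kappa b^2\ell Ny)^{1/2}(Ny/\eta)^{1/2}+b\eta^{-2}Ny\\
&=\big(2\sqrt{b\ell}+\eta\big)\kappa Ny\le3\kappa Ny .
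\end{aligned} \tag{11}
$$

We now move $z+\bar D$ into $\Omega_{2\eta}$. Let U be the union of the blocks on which $\operatorname{Im}\bar D<\eta$, and put

$$
z'=z+\bar D+i\eta1_U\in\Omega_{2\eta},\qquad R'=(X-z')^{-1}.
$$

This extra shift is harmless because the density of states on U is small. There are at most N/ℓ blocks, and each block in U has $\mathbb E\operatorname{Im}\operatorname{tr}_BG<\eta/b$. Together with (11), this gives

$$
\operatorname{Im}\operatorname{tr}_UR\le N(\tau+3\kappa y).
$$

The resolvent identity reads $R'-R=i\eta R'1_UR$, and $\|R'\|\le1/(2\eta)$. Hence $\|R'1_U\|_F\le\frac32\|R1_U\|_F$, and by (8)

$$
|\operatorname{tr}R'-\operatorname{tr}R|\le\eta\|R'1_U\|_F\|1_UR\|_F\le\tfrac32N(\tau+3\kappa y). \tag{12}
$$

By definition $|\operatorname{tr}R'|\le N\Phi_{2\eta}(X)^2$. Combining this with (12), and with (11) for the full trace, we find

$$
|\mathbb Eg|\le\Phi_{2\eta}(X)^2+2\tau+8\kappa y .
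$$

Since $y\le|\mathbb Eg|$, the last term can be moved to the left. Finally, (10) gives $\operatorname{Var}g\le2\kappa|\mathbb Eg|/N$, so

$$
\mathbb E|g|\le(1+\kappa)|\mathbb Eg|+\frac1{2N}
\le(1+18\kappa)\big[\Phi_{2\eta}(X)^2+2\tau\big]+\frac1{2N}.
$$

Taking square roots and using Jensen's inequality proves (9). ∎

### C. Uniformity in the potential

**Lemma 2.** *Let $\rho^2=\|X+W\|_F^2/N$. There is an absolute constant c such that, with probability at least $1-e^{-N}$,*

$$
\Phi_\eta(X+W)\le(1+9\kappa)\big[\Phi_{2\eta}(X)+\sqrt{2\tau}\,\big]
+N^{-1/2}+c\sqrt{\kappa\ln(1/\eta)}+3\eta(1+\rho). \tag{13}
$$

*Proof.* Equation (10) gives $|\nabla_\xi g|^2\le2\kappa|g|/N$, and $g\neq0$ because $\operatorname{Im}g>0$. Thus $|g|^{1/2}$ has gradient at most $(\kappa/2N)^{1/2}$, whatever the size of g. For each fixed z,

$$
\mathbb P\big(|g|^{1/2}>\mathbb E|g|^{1/2}+t\big)\le e^{-Nt^2/\kappa}. \tag{14}
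$$

It remains to discretize the unbounded set $\Omega_\eta$. Let $e_i$ be the unit vector at site i, and let $\rho_i=\|(X+W)e_i\|$. From $z_iGe_i=G(X+W)e_i-e_i$ we obtain $|z_i|\,\|Ge_i\|\le1+\rho_i/\eta$. Also $\|Ge_i\|\le1/\eta$. Therefore

$$
\Big|\frac{\partial g}{\partial z_i}\Big|=\frac{|(G^2)_{ii}|}N\le\frac{\|Ge_i\|^2}N
\le\frac{3(1+\rho_i^2)}{N\eta^2(1+|z_i|^2)}. \tag{15}
$$

Give the half-plane $\operatorname{Im}w\ge\eta$ the length element $|dw|/(1+|w|^2)$, and put $\delta=\eta^4$. The part $|w|\le1/\delta$ is covered by a square grid of spacing δ. Any point with $|w|>1/\delta$ is joined to $i/\delta$ by a path of length at most 3δ: go radially outward, follow a very large arc, and return along the imaginary axis. Hence there is a set of at most $c\delta^{-4}$ points within distance 3δ of every point of the half-plane.

The N-fold product of this set is a deterministic net in $\Omega_\eta$ with at most $\eta^{-cN}$ elements. By (15), moving any z to the net changes g by at most $9\eta^2(1+\rho^2)$. It therefore changes $|g|^{1/2}$ by at most $3\eta(1+\rho)$.

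Now apply (9) and (14) at every net point, with $t^2=\kappa[1+c\ln(1/\eta)]$, and take a union bound. ∎

### D. Summing over scales

We extract a hierarchy of block interactions from J, in the spirit of Dyson [18]. A similar extraction is used in Ref. [11].

Let $n=\lfloor\log_2N\rfloor$. For each $k\le n$, partition the ring into arcs with lengths between $2^k$ and $2^{k+1}$. The partitions need not be nested. Set

$$
b_k=\frac{a_1}8\,2^{-2\sigma k},\qquad\eta_k=2^{-pk}.
$$

Two sites at distance r can share an arc of level k only if $2^{k+1}>r$. For 1/2 < σ < 1,

$$
\sum_{k:\,2^{k+1}>r}b_k\le\frac{a_1}8\,\frac{(r/2)^{-2\sigma}}{1-2^{-2\sigma}}\le a_1r^{-2\sigma}.
$$

By (1), for any $k_0$ we can therefore realize J, up to a real diagonal matrix, as $X_n$, where

$$
X_k=X_{k_0}+\sum_{l=k_0+1}^kW_l .
$$

Here $W_l$ is a matrix of the type in Sec. IV B, with $\ell=2^l$ and $b=b_l$. The Gaussian matrix $X_{k_0}$ carries the remaining variances, and all these matrices are independent.

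At level k the two small parameters are

$$
\kappa_k=\frac{a_1}8\,2^{-(2\sigma-3p)k},\qquad
\tau_k=\frac8{a_1}\,2^{-(p+1-2\sigma)k}.
$$

By (5), both decay geometrically. Choose $k_0$, independently of N, so that the assumptions of Sec. IV B hold for all $k>k_0$.

Each $X_k$ has bounded entry variances and $\mathbb E\|X_k\|_F^2\le cN$. Gaussian concentration then gives $\|X_k\|_F^2\le cN$ with probability at least $1-e^{-N}$.

Apply Lemma 2 conditionally on $X_{k-1}$, using $2\eta_k\ge\eta_{k-1}$ and $N\ge2^k$. With probability at least $1-2ne^{-N}$, the numbers $u_k=\Phi_{\eta_k}(X_k)$ satisfy

$$
u_k\le(1+9\kappa_k)u_{k-1}+c\big(\sqrt{\tau_k}+\sqrt{k\kappa_k}+\eta_k+2^{-k/2}\big),\qquad k_0<k\le n .
$$

The product of the factors $1+9\kappa_k$ converges, the additive terms are summable, and $u_{k_0}\le\eta_{k_0}^{-1/2}$. Hence $u_n^2\le K$ with K independent of N. Since $\eta_n\le2N^{-p}$, this proves Theorem 2. ∎

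## V. Finite-temperature behavior

### A. Order parameter and spin-glass susceptibility

Assume that (7) holds, and let H be any real diagonal matrix with $A=H-J\ge0$. Write $\eta=\eta_N$ and take $z=H+i\eta$. The real and imaginary parts of (7) give

$$
\frac1N\sum_a\frac{\lambda_a}{\lambda_a^2+\eta^2}\le K,\qquad
\frac1N\sum_a\frac{\eta}{\lambda_a^2+\eta^2}\le K .
$$

Consequently

$$
\frac1N\sum_{\lambda_a>\eta}\frac1{\lambda_a}\le2K,\qquad
\#\{a:\lambda_a\le\eta\}\le2K\eta N. \tag{16}
$$

These bounds apply in particular to the saddle point, at every T and h.

In zero field, the sum rule and the first bound in (16) give $q_N(\eta)\ge1-2KT$. The Cauchy-Schwarz inequality and the second bound give

$$
\chi^0_{\rm SG}=\frac{T^2}N\sum_a\lambda_a^{-2}\ge\frac{q_N(\eta)^2}{2K\eta}.
$$

In a field we have $q_N^h\le1$, so

$$
1-q_N^h=\frac TN\sum_a\lambda_a^{-1}\le2KT+\frac{T\eta}N\sum_a\lambda_a^{-2}\le2KT+\frac{T\eta}{h^2}.
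$$

This proves Theorem 1(a). ∎

Equation (16) also holds in the ground state, where the $H_i$ are the rescaled local fields. If the limiting density of eigenvalues there behaves as $\lambda^x$ near zero, then x > 0 for every σ in (1/2, 3/4), as was found numerically in Ref. [10].

### B. Twisting the condensate

We return to zero field. Let Q be the part of C coming from the eigenvalues $\lambda_a\le\eta$, where η > 0 is now arbitrary. Then $0\le Q\le C$ and $\operatorname{tr}Q=Nq_N(\eta)$.

**Lemma 3.** *For a deterministic diagonal matrix f with $|f_i|=1$,*

$$
\mathbb E\operatorname{tr}(fQf^*A)\le2\beta\sum_{ij}s_{ij}\big(1-\operatorname{Re}f_i\bar f_j\big)+2\eta N. \tag{17}
$$

*Proof.* Vary one bond, $\dot J=e_ie_j^{\mathsf T}+e_je_i^{\mathsf T}$. Then $\dot C=\beta C(\dot J-\dot H)C$.

Introduce the inner product $(Y,Z)=\operatorname{tr}(YCZC)$ on symmetric matrices. Since $\dot C$ has zero diagonal, $(\dot H,\dot J-\dot H)=0$. Therefore

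$$
2\dot C_{ij}=\beta(\dot J,\dot J-\dot H)=\beta\big[(\dot J,\dot J)-(\dot H,\dot H)\big].
$$

This lies between 0 and $\beta(\dot J,\dot J)=2\beta(1+C_{ij}^2)\le4\beta$. Integration by parts gives $\mathbb EJ_{ij}C_{ij}\le2\beta s_{ij}$.

From $\operatorname{tr}CA=TN$ we have

$$
\operatorname{tr}(fCf^*A)=TN+\sum_{ij}J_{ij}C_{ij}\big(1-\operatorname{Re}f_i\bar f_j\big). \tag{18}
$$

To remove the contribution of C − Q, we use the symmetrization behind Fiedler's inequality [19]. In a real eigenbasis of A, the matrix $(f_{ab})$ is symmetric and unitary. Let $n_0$ be the number of eigenvalues at most η. The sum rule gives $Tn_0\le\eta N$. Then

$$
\operatorname{tr}\big(f(C-Q)f^*A\big)\ge
T\sum_{\lambda_a,\lambda_b>\eta}|f_{ab}|^2\,\frac12\Big(\frac{\lambda_a}{\lambda_b}+\frac{\lambda_b}{\lambda_a}\Big)
\ge T(N-2n_0)\ge TN-2\eta N .
$$

Subtracting this from (18) and averaging proves (17). ∎

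### C. Absence of order for σ ≥ 1

We follow the Mermin-Wagner argument [20]. Take $f_j=e^{ikj}$, with k one of the N wave numbers in (−π, π]. Put

$$
Q_k=fQf^*,\qquad \bar q=\mathbb Eq_N(\eta),\qquad \omega(k)=\sum_js_{0j}(1-\cos kj).
$$

The Cauchy-Schwarz inequality and Lemma 3 give

$$
(N\bar q)^2\le\mathbb E\operatorname{tr}(Q_kA)\;\mathbb E\operatorname{tr}(Q_kA^{-1})
\le2\beta^2N\,[\omega(k)+T\eta]\;\mathbb E\operatorname{tr}(Q_kC).
$$

Moreover $\sum_k\operatorname{tr}(Q_kC)=N\sum_iQ_{ii}C_{ii}=N\operatorname{tr}Q$. Dividing by $\omega(k)+T\eta$ and summing over k, we obtain

$$
\bar q\;\frac1N\sum_k\frac1{\omega(k)+T\eta}\le2\beta^2 .
$$

For σ ≥ 1, Eq. (1) implies $\omega(k)\le c|k|$. The average over k therefore diverges when N → ∞ and then η → 0. This proves Theorem 1(c). ∎

### D. Absence of order at high temperature

Let 1/2 < σ < 1 and T ≥ 1. The norm of J is unbounded as N → ∞, so rare strongly coupled regions must be treated separately. For finite m this was done by Fröhlich and Zegarlinski [21]. We use a multiscale induction of the Fröhlich-Spencer type [22].

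Write $A_I$ for the restriction of H − J to a set I. Call H *admissible* on I if $A_I>0$ and every diagonal entry of $A_I^{-1}$ is at most β. Admissibility passes to subsets U ⊂ I, because $A_U^{-1}\le(A_I^{-1})_U$. In particular it implies $H_i\ge T$. The saddle point is admissible on every set.

Fix

$$
\delta=(2\sigma-1)/4,\qquad a=\lceil4/\delta\rceil,\qquad M=2a+1 .
$$

Call an arc I of length L *good* if $A_I\ge L^{-\delta}$ for every H admissible on I, and *bad* otherwise. This depends only on the couplings inside I, so disjoint arcs are independent.

**Lemma 4.** *There are $L_0$ and $T_1$ such that, for $T\ge T_1$, every arc of length $L_k=L_0^{a^k}\le N/2$ is bad with probability at most $L_k^{-2a}$.*

*Proof.* We take $L_0$ large enough for the estimates below. We then take $T_1$ so large that $\|J_I\|\le T_1-1$ with probability at least $1-L_0^{-2a}$ on arcs of length $L_0$. Since $H_i\ge T$, this starts the induction.

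Assume the claim for length L, and let I′ have length $L'=L^a$. On I′ define

$$
Y_{ij}=J_{ij}\min(1,r_{ij}/L).
$$

The variances in each row of Y sum to at most $cL^{1-2\sigma}$. A symmetric d × d matrix with independent centered Gaussian entries and row variance sums at most v has norm above t with probability at most $2d\,e^{-t^2/2v}$ [23]. Hence

$$
\|Y\|\le\tfrac12L^{-\delta},\qquad\|J_{I'}\|\le L, \tag{19}
$$

except with a probability smaller than any power of 1/L.

The probability that I′ contains M disjoint bad arcs of length L is at most $(L'L^{-2a})^M=L^{-a}(L')^{-2a}$. Outside an event of total probability at most $(L')^{-2a}$, therefore, (19) holds and the union V of the bad arcs has $|V|\le3ML$.

Let H be admissible on I′, and put $U=I'\setminus V$. We have the identity

$$
A_{I'}+Y=\frac1L\sum_I1_IA_{I'}1_I ,
$$

where I runs over all intervals of length L that meet I′, cut to I′. Each such I that meets U lies in a good arc. Restricting the identity to U and using (19) gives $A_U\ge\frac12L^{-\delta}$.

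The block inversion formula gives

$$
\|A_{I'}^{-1}\|\le\|A_U^{-1}\|+\big(1+\|A_U^{-1}\|^2\|J_{I'}\|^2\big)\,\|(A_{I'}^{-1})_V\| .
$$

By admissibility, the last norm is at most $\beta|V|\le3ML$. For large L it follows that

$$
\|A_{I'}^{-1}\|\le2L^\delta+3ML(1+4L^{2+2\delta})\le L^4\le(L')^\delta .
$$

Thus I′ is good. ∎

Now cut the ring into arcs B of length $L=L_k$ and at most one shorter arc. Average (17) over independent signs that are constant on each arc. The variances of the bonds leaving one arc sum to at most $cL^{2-2\sigma}$, so

$$
\mathbb E\sum_B\operatorname{tr}(Q_BA_B)\le c\beta NL^{1-2\sigma}+2\eta N .
$$

Every term on the left is nonnegative. On a good arc it is at least $L^{-\delta}\operatorname{tr}Q_B$. On the remaining arcs we use $Q_{ii}\le1$. This gives

$$
\mathbb Eq_N(\eta)\le c\beta L^{-3\delta}+2\eta L^\delta+L^{-2a}+L/N .
$$

Letting N → ∞, then η → 0, and finally k → ∞ proves Theorem 1(b). ∎

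## VI. Conclusions

We have proved that the m = ∞ power-law spin glass has a finite-temperature transition for every 1/2 < σ < 3/4, and that its upper critical value satisfies

$$
3/4\le\sigma_u\le1 .
$$

The ordered phase thus extends beyond the predicted mean-field boundary σ = 5/8. This rules out, for the chain, the analogue of the proposal that the lower and upper critical dimensions coincide.

The condensate occupies at most $4KN^{1-p}$ modes and gives a nonzero overlap in an arbitrarily weak random field. This is compatible with the decay of $\mathbb EC_{ij}^2$ reported in Ref. [9], because the number of condensed modes can grow with N.

The proof of order uses little of the geometry. On a d-dimensional torus with variances comparable to $r^{-2\sigma d}$, replace the arcs by boxes whose sides are doubled one at a time. The block volumes then lie between ℓ and $2^d\ell$, which changes only the constants in Sec. IV. Theorems 1(a) and 2 therefore hold in every dimension for 1/2 < σ < 3/4.

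We have not proved the formula θ = 3/4 − σ, the uniqueness of the transition, or the absence of order for 3/4 ≤ σ < 1. Our argument stops at 3/4 because it allows the $H_i$ to be chosen in the worst possible way. The actual saddle point may be less extreme, so σ_u could be larger than 3/4.
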